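\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\newcommand{\cC}{\mathcal C}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{The repair bandwidth of rack-aware MDS codes\\ for arbitrary failure patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bandwidth needed to repair any correctable set of failed nodes of an MDS code in the rack-aware storage model, up to an additive term no larger than the size of the racks that contain failures. The answer is the value of a variational problem. It exceeds the cut-set bound in general, and it can be irrational. The lower bound holds for nonlinear codes and nonlinear repair, and it is matched by linear codes for every probability distribution on failure patterns. For failures within one rack, we determine the optimal bandwidth of linear repair up to a vanishing fraction of a single node as the number of racks grows. For this case we also give explicit codes over fields of linear size that have asymptotically optimal bandwidth and the least access possible at that bandwidth.
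\end{abstract}

\section{Introduction}

A storage system protected by a maximum distance separable (MDS) code rebuilds lost nodes from data sent by the surviving ones. The amount of this data is the repair bandwidth. Dimakis et al.\ \cite{dimakis} bounded it by a cut-set argument, and MDS codes that meet their bound are called minimum-storage regenerating (MSR) codes. When all links are equally costly, the optimal bandwidth is known for any number of failures. The cut-set bound for centralized repair was proved in \cite{cadambe}, and Ye and Barg \cite{yebarg} constructed one code that attains it for all numbers of failed nodes and helper nodes.

In the rack-aware model \cite{hu,hou}, the $n=\bar nu$ nodes form $\bar n$ racks of size $u$. The nodes of a rack may process their data jointly, and only traffic between racks is counted. Write the dimension as $k=\bar ku+v$ with $0\le v<u$, and let $l$ be the node size. If $h$ nodes fail in one \emph{host rack} and $\bar d$ racks help, the cut-set bound is $\bar dhl/\bar s$, where $\bar s=\bar d-\bar k+1$ \cite{chenbarg,wangchen}. Chen and Barg \cite{chenbarg} attained it for $h=1$ and all parameters.

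Less is known about multiple failures. The constructions in \cite{wzl,wangchen,zwc} attain the cut-set bound for $h\le u-v$. For larger $h$, the scheme of Wang, Zheng and Li \cite{wzl} downloads $(\bar dh-u+v)l/(\bar s-1)$ symbols from $\bar d$ racks; see also \cite{zwc}. This is close to the bound when $\bar s$ is large. For long codes with few parities, however, it leaves a gap of a factor $\bar s/(\bar s-1)$. Failures in several racks have been studied under the assumption that all host racks lose equally many nodes \cite{gupta,zwc2}. Wang and Chen \cite{wangchen}, who bounded the number of symbols accessed during repair, posed two problems. The first is to repair any number of nodes of one rack with optimal bandwidth and access. The second is to find the repair bandwidth when the failures are spread arbitrarily over the racks.

In the homogeneous model, cut-set bounds are known to be loose for exact repair away from the MSR point \cite{tian433}. Building on work of Duursma \cite{duursma}, Tian \cite{tian} recently found the exact trade-off between storage and bandwidth for $d=k$ without assuming linearity. Applied with racks in place of nodes, his theorem implies the lower bound below in the special case where one entire rack fails. It does not account for surviving nodes in the host rack or for several host racks.

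\subsection{Main results}

We solve both problems asymptotically in the number of racks. Our main result, Theorem~\ref{thm:main}, gives the least expected bandwidth for any distribution of failure patterns. Its upper and lower bounds differ by at most the expected size of the host racks, whereas the bandwidth itself grows linearly with the number of racks when the redundancy is fixed.

For $h$ failures in one rack, the optimal download per helper rack tends to
\[
\frac{hl}{\bar s-1+\min\{1,(u-v)/h\}} .
\]
For long codes this quantity replaces the cut-set value $hl/\bar s$. When $h>u-v$ we also find the constant term. The optimal bandwidth of linear repair is
\[
\Big(\frac{(\bar d+1)h^2}{(\bar s-1)h+u-v}-h+O(1/\bar n)\Big)l
\]
(Theorem~\ref{thm:second}). Explicit codes over fields of linear size attain the leading term, with the least access possible at their bandwidth (Theorem~\ref{thm:explicit}).

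The general formula shows two further differences from the homogeneous model. If $u\nmid k$, no family of codes is asymptotically optimal both for the loss of one node and for the loss of one rack. With several host racks, the limiting download per helper can be an irrational multiple of the node size.

\subsection{Organization}

Section~\ref{sec:ps} defines the model and states the main theorem. Section~\ref{sec:bound} proves the lower bound, and Section~\ref{sec:con} constructs matching codes. Section~\ref{sec:second} attains the constant term for one host rack. Section~\ref{sec:end} lists what remains open.

\section{Problem statement}\label{sec:ps}

An $(n,k,l)$ MDS array code over a finite field $F$ is a set $\cC$ of $|F|^{kl}$ words in $(F^l)^n$, each determined by any $k$ of its coordinates, which we call nodes. We do not assume that $\cC$ is linear. Let $n=\bar nu$ and $k=\bar ku+v$, where $\bar k\ge1$ and $0\le v<u$. Put
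\[
\eta=u-v,\qquad \bar r=\bar n-\bar k,\qquad r=n-k=(\bar r-1)u+\eta .
\]
The content of rack $e\in\{1,\dots,\bar n\}$ is denoted by $\bar c_e\in F^{ul}$.

\subsection{Optimal repair}

A \emph{repair task} consists of a nonempty set of failed nodes, which meets $m$ host racks, and a set of $\bar d$ other racks, the helpers. The remaining racks are \emph{idle}. The \emph{pattern} of the task is the list $\bh=(h_1,\dots,h_m)$ of the numbers of failures in the host racks. We write
\[
h=h_1+\dots+h_m,\qquad N=m+\bar d,\qquad s=N-\bar k-1 .
\]
Thus $s=\bar s-1$ when $m=1$. The $N$ participating racks contain $k+su+\eta$ nodes, so repair is possible exactly when $h\le su+\eta$. We consider only such tasks and patterns.

In a repair scheme, each helper sends a function of its own content, and this function may depend on the task. A decoder computes the failed nodes from these messages and from the surviving nodes of the host racks, called \emph{local nodes}. The bandwidth is the number of symbols of $F$ sent by the helpers. Let $\beta_\cC(N,\bh)$ be the least bandwidth that suffices for every task with $N$ participating racks and pattern $\bh$. For a probability distribution $\omega$ on patterns, define
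\[
\beta^*(N,\omega)=\inf_{l,\,\cC}\ \E_{\bh\sim\omega}\,\beta_\cC(N,\bh)/l .
\]

This is the centralized model. If traffic between host racks is also counted, one host can collect the local nodes of the others and return their repaired nodes. This adds at most $(m-1)ul$ symbols, so our results cover cooperative repair as well, with a larger additive term.

The case $s=0$ is trivial. The $\bar k$ participating racks other than a given helper are then independent, so that helper must send $hl$ symbols, and any linear MDS code achieves this. From now on $s\ge1$.

\begin{definition}
A \emph{profile} is a concave piecewise linear function $\psi$ on $[0,u]$ with $\psi(0)=0$, $\psi(u)=\eta$ and $\psi(a)\le\min\{a,\eta\}$. Its slopes lie in $[0,1]$. Given $s$ and $\bh$, put
\[
\rho(a)=sa+\psi(a),\qquad \phi(a)=\sum_{i=1}^m\min\{h_i,a\},\qquad \chi(a)=\min\{\phi(a),\rho(a)\}.
\]
Let $0=a_0<\dots<a_\nu=u$ be the breakpoints of $\psi$, and let $\rho_j\in[s,s+1]$ be the slope of $\rho$ on $[a_{j-1},a_j]$. Define
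\begin{equation}\label{eq:B}
B_\psi(\bh)=\int_0^u\frac{\chi'(a)}{\rho'(a)}\,da=\sum_{j=1}^\nu\frac{\chi(a_j)-\chi(a_{j-1})}{\rho_j},
\qquad B(\omega)=\inf_\psi\ \E_{\bh\sim\omega}B_\psi(\bh).
\end{equation}
\end{definition}

Note that $\chi$ is concave and nondecreasing, with $\chi(0)=0$ and $\chi(u)=h$. To interpret \eqref{eq:B}, picture each rack as a stack of layers of total height $u$. The layer at height $a$ has $\rho'(a)$ parities across the participating racks and is responsible for $\chi'(a)$ erasures. Each helper sends the fraction $\chi'(a)/\rho'(a)$ of this layer.

\begin{theorem}\label{thm:main}
For $\bar k+2\le N\le\bar n$ and every distribution $\omega$ on patterns,
\[
N\,B(\omega)-u\,\E m\ \le\ \beta^*(N,\omega)\ \le\ N\,B(\omega).
\]
In particular, $\beta^*(N,\omega)/N\to B(\omega)$ as $\bar k\to\infty$ with $u,v,s,\omega$ fixed.
\end{theorem}

The two inequalities are proved in Sections~\ref{sec:bound} and~\ref{sec:general}. When there are more than $\bar k$ helpers, that is, when $m\le s$, the formula simplifies.

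\begin{proposition}\label{prop:eval}
Suppose that $\omega$ is supported on patterns with $m\le s$, and let $m_z=\E\,|\{i:h_i\ge z\}|$. Then
\begin{equation}\label{eq:eval}
B(\omega)=\min\Big\{\sum_{z=1}^u\frac{m_z}{x_z}\ :\ s\le x_z\le s+1,\ \ \sum_{z=1}^ux_z=su+\eta\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Here $\phi(a)\le sa\le\rho(a)$, so $\chi=\phi$ and $\E B_\psi=\sum_zm_z\int_{z-1}^zda/\rho'(a)$. By Jensen's inequality this is at least $\sum_zm_z/x_z$ for the feasible point $x_z=\rho(z)-\rho(z-1)$. Conversely, $m_z$ is nonincreasing, so some minimizer in \eqref{eq:eval} is nonincreasing. The numbers $x_z-s$ are then the slopes of a profile on the intervals $[z-1,z]$.
\end{proof}

For one host rack, \eqref{eq:eval} gives
\begin{equation}\label{eq:single}
B=\frac{h^2}{sh+\min\{h,\eta\}} .
\end{equation}
For $h=1$ every minimizer has $x_1=s+1$, whereas for $h=u$ the only minimizer is $x_z=s+\eta/u$. If $v>0$, a mixture of these two patterns therefore costs strictly more than the corresponding mixture of their optima. Hence no family of codes is asymptotically optimal for both.

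For an example with several hosts, take $u=2$, $v=1$, $s=3$ and $\bh=(2,2,1)$. We minimize $3/x_1+2/x_2$ subject to $x_1+x_2=7$. The minimum is at $x_1=7(3-\sqrt6)\in[3,4]$, and $B=(5+2\sqrt6)/7$.

\subsection{Optimal access}

The \emph{access} of a scheme is the number of stored symbols that the helpers read, at positions fixed by the task. The next statement combines the cut-set bound with the trade-off between bandwidth and access that Wang and Chen \cite{wangchen} proved for linear repair of one rack. Appendix~\ref{app:cut} gives the short proof in our setting.

\begin{proposition}\label{prop:cut}
If $m\le\bar k$, the bandwidth $\beta$ and the access $\alpha$ of any repair scheme satisfy
\begin{equation}\label{eq:cut}
hl\le\frac{(s+1)\beta}{\bar d},\qquad hl\le\frac{s\beta}{\bar d}+\frac{\eta\,\alpha}{u\bar d}.
\end{equation}
\end{proposition}

\section{The bound}\label{sec:bound}

\begin{theorem}\label{thm:bound}
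Let $\cC$ be any $(n,k,l)$ MDS array code and let $\bar k+2\le N\le\bar n$. For every distribution $\omega$ on patterns,
\begin{equation}\label{eq:bound}
\E\,\beta_\cC(N,\bh)\ge\big(N B(\omega)-u\,\E m\big)\,l .
\end{equation}
For $h$ failures in one rack and schemes with a linear decoder, the term $u\,\E m$ can be replaced by $h$.
\end{theorem}

The proof reveals a random codeword gradually, starting with the information that is used in the largest share of the repair tasks. The rate at which this uses up the redundancy of the code defines a profile. The revealed variables are conditional copies in the sense of Zhang and Yeung \cite{zy}; repeated conditioning on such copies is also the basis of Tian's converse \cite{tian}. We select the copies greedily and then pass to a concave envelope. The latter step is modeled on Harder--Narasimhan filtrations, which were developed for linear codes in \cite{hn}.

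Fix $N$ racks, and let $W=(W_1,\dots,W_N)$ be their contents in a uniformly random codeword. Entropies are taken to the base $|F|^l$, so any $j\le k$ nodes have joint entropy $j$. Choose a random task $\tau$ on these racks as follows. Draw $\bh\sim\omega$, choose distinct hosts $e_1,\dots,e_m$ uniformly, and let the first $h_i$ nodes of rack $e_i$ fail. Fix an optimal scheme for each task. Let $S^\tau_e$ be the message of rack $e$ if it is a helper, and let $S_e^\tau=W_e$ if it is a host. Put $S^\tau=(S_1^\tau,\dots,S_N^\tau)$.

Below, entropies are computed for fixed $\tau$, and $\E$ averages over $\tau$. For a finite random variable $T$ jointly distributed with $W$, define
\begin{align*}
a(T)&=\frac1N\sum_eI(W_e;T), & f(T)&=\sum_eI(W_e;T)-I(W;T),\\
b(T)&=\E\sum_eI(S_e^\tau;T), & q^\tau(T)&=\sum_eI(S_e^\tau;T)-I(S^\tau;T),
\end{align*}
and $q(T)=\E q^\tau(T)$. All these quantities vanish when $T$ is constant. Moreover,
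\begin{equation}\label{eq:end}
a(W)=u,\qquad f(W)=su+\eta,\qquad b(W)\le\E\beta_\cC(N,\bh)/l+u\,\E m .
\end{equation}

\begin{lemma}\label{le:basic}
For every $T$ and every pattern $\bh$ in the support of $\omega$,
\begin{align}
f(T)&\le s\,a(T)+\min\{a(T),\eta\},\label{eq:mds}\\
\E\big[q^\tau(W)-q^\tau(T)\mid\bh\big]&\ge h-\phi(a(T)).\label{eq:rep}
\end{align}
\end{lemma}

\begin{proof}
For any set $J$ of $j$ racks, $I(W;T)\ge H(W_J)-\sum_{e\in J}H(W_e|T)$. Averaging over $J$ gives
\[
I(W;T)\ge\min\{ju,k\}-j\,(u-a(T)).
\]
The choices $j=\bar k$ and $j=\bar k+1$ give $f\le(s+1)a$ and $f\le sa+\eta$, which proves \eqref{eq:mds}.

Let $Y_i$ denote the local nodes of host $e_i$. The messages and $Y_1,\dots,Y_m$ determine $S^\tau$. Therefore
\begin{align}
q^\tau(W)-q^\tau(T)&=\sum_eH(S_e^\tau|T)-H(S^\tau|T)\notag\\
&\ge\sum_{i=1}^m\big(H(W_{e_i}|T)-H(Y_i|T)\big)
\ \ge\ \sum_{i=1}^m\max\{h_i-I(W_{e_i};T),\,0\}.\label{eq:host}
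\end{align}
The last step uses $H(Y_i|T)\le\min\{u-h_i,\,H(W_{e_i}|T)\}$. Each $e_i$ is uniform, so Jensen's inequality gives \eqref{eq:rep}.
\end{proof}

A \emph{step at rack $e$} replaces $T$ by $(T,V)$, where $V$ is conditionally independent of $W$ given $(W_e,T)$. Then $I(W;V|T)=I(W_e;V|T)$, while $I(S^\tau;V|T)\ge I(S_e^\tau;V|T)$. Writing $\Delta$ for increments, we obtain
\begin{equation}\label{eq:step}
N\Delta a-\Delta f=I(W_e;V|T),\qquad \Delta b-\Delta q\ge\E I(S_e^\tau;V|T).
\end{equation}
For the same reasons,
\[
\Delta q^\tau\le\sum_{e'\ne e}I(S_{e'}^\tau;V|T)\le\sum_{e'\ne e}I(W_{e'};V|T)=\Delta f .
\]
Call $T$ \emph{reachable} if it arises from a constant by finitely many steps. A reachable $T$ thus has $q^\tau(T)\le f(T)$. Applying \eqref{eq:host} to a constant gives $q^\tau(W)\ge h$, and hence
\begin{equation}\label{eq:cap}
q^\tau(W)-q^\tau(T)\ge h-f(T)\qquad\text{for reachable }T.
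\end{equation}

\begin{lemma}\label{le:chain}
For every $\varepsilon>0$ there are a profile $\psi$, with breakpoints $a_0<\dots<a_\nu$, and reachable variables $U_0,\dots,U_\nu$ such that $a(U_j)=a_j$ and $f(U_j)=\rho(a_j)$ for all $j$, the variable $U_\nu$ determines $W$, and
\begin{equation}\label{eq:chain}
b(W)\ge N\sum_{j=1}^\nu\frac{q(U_j)-q(U_{j-1})}{\rho_j}-\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Fix a large integer $K$ and put $\lambda_t=1-t/K$ for $0\le t\le K$. Call $T$ \emph{$\lambda$-stable} if
\begin{equation}\label{eq:stable}
\E I(S_e^\tau;V|T)\le\lambda I(W_e;V|T)+K^{-2}
\end{equation}
for every rack $e$ and every finite random variable $V$ on any extension of the probability space.

\emph{1) The greedy process.}
Let $T_0$ be constant. It is $1$-stable because $S_e^\tau$ is a function of $W_e$. For $1\le t<K$, stage $t$ starts with $T=T_{t-1}$ and repeats the following operation as long as $T$ is not $\lambda_t$-stable. Choose $e$ and $V$ that violate \eqref{eq:stable}. Both sides of \eqref{eq:stable} depend only on the law of $(W_e,T,V)$. We may therefore resample $V$ from its conditional law given $(W_e,T)$, using fresh randomness. Now replace $T$ by $(T,V)$.

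This operation is a step at $e$. It increases $I(W;T)$ by $I(W_e;V|T)\ge\E I(S_e^\tau;V|T)>K^{-2}$. Since $I(W;T)\le k$, the stage ends after finitely many steps with a $\lambda_t$-stable variable $T_t$. In stage $K$, where $\lambda_K=0$, we append $W_1,\dots,W_N$ one at a time to obtain $T_K$.

Let $\Delta_t$ denote the increment from $T_{t-1}$ to $T_t$. Every step of stage $t$ satisfies $\E I(S_e^\tau;V|T)\ge\lambda_tI(W_e;V|T)$. By \eqref{eq:step},
\begin{equation}\label{eq:I}
\Delta_tb-\Delta_tq\ge\lambda_t(N\Delta_ta-\Delta_tf).
\end{equation}
Next apply the $\lambda_{t-1}$-stability of $T_{t-1}$ with $V=T_t$, and sum over the racks. This gives
\begin{equation}\label{eq:II}
\Delta_tb\le\lambda_tN\Delta_ta+\varepsilon_t,\qquad \varepsilon_t:=\frac{N\Delta_ta}{K}+\frac N{K^2}.
\end{equation}
Note that $\sum_t\varepsilon_t=N(u+1)/K$.

\emph{2) The concave envelope.}
Let $\rho$ be the least concave function on $[0,u]$ that lies on or above all the points $(a(T_t),f(T_t))$. By \eqref{eq:end} and \eqref{eq:mds}, the function $\psi(a)=\rho(a)-sa$ is a profile. The vertices of the graph of $\rho$ are among these points, and $a(T_t)$ is nondecreasing in $t$. We can therefore choose indices $0=t_0<\dots<t_\nu=K$ that correspond to the vertices. Put $U_j=T_{t_j}$.

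Fix $j$. In the next three displays, sums run over $t_{j-1}<t\le t_j$, and $\Delta$ is the increment from $U_{j-1}$ to $U_j$. The numbers $D_t=\rho(a(T_t))-f(T_t)$ are nonnegative and vanish at $t_{j-1}$ and $t_j$. Summation by parts gives
\[
\sum_t\lambda_t(\rho_j\Delta_ta-\Delta_tf)=\sum_t\lambda_t(D_t-D_{t-1})=\frac1K\sum_tD_t\ge0 .
\]
We combine this with \eqref{eq:I}, and then use \eqref{eq:II} and $\rho_j\le s+1\le N$:
\[
\Delta b-\Delta q\ge(N-\rho_j)\sum_t\lambda_t\Delta_ta\ge\Big(1-\frac{\rho_j}N\Big)\Big(\Delta b-\sum_t\varepsilon_t\Big).
\]
Since $\rho_j\ge1$, it follows that
\[
\Delta b\ge\frac N{\rho_j}\Delta q-N\sum_t\varepsilon_t .
\]
Summing over $j$ proves \eqref{eq:chain} once $K\ge N^2(u+1)/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Take $\psi$ and $U_0,\dots,U_\nu$ from Lemma~\ref{le:chain}, and put $R_j=q(W)-q(U_j)$. For each pattern we use the larger of the bounds \eqref{eq:rep} and \eqref{eq:cap}. Since $f(U_j)=\rho(a_j)$, this gives
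\[
R_j\ge\E[\,h-\chi(a_j)\,],
\]
and both sides vanish for $j=\nu$. The slopes $\rho_j$ decrease, so the coefficients on the right-hand side of
\[
\sum_{j=1}^\nu\frac{R_{j-1}-R_j}{\rho_j}=\frac{R_0}{\rho_1}+\sum_{j=1}^{\nu-1}\Big(\frac1{\rho_{j+1}}-\frac1{\rho_j}\Big)R_j
\]
are nonnegative. Replacing each $R_j$ by its lower bound shows that this sum is at least $\E B_\psi(\bh)\ge B(\omega)$. By \eqref{eq:chain}, $b(W)\ge NB(\omega)-\varepsilon$ for every $\varepsilon>0$. Now \eqref{eq:end} gives \eqref{eq:bound}.

Suppose that there is one host $e$ and that the decoder is linear. The vector of failed nodes then equals $Z+\Lambda Y$, where $Z$ is a function of the messages, $Y$ is the vector of local nodes, and $\Lambda$ is a matrix. Thus $Z$ is also a function of $W_e$. The failed nodes are uniform and independent of $Y$, so $H(Z)=h$. Take $S_e^\tau=Z$ in place of $W_e$. Since the messages determine $Z$,
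\[
q^\tau(W)-q^\tau(T)\ge H(Z|T)\ge\max\{h-I(W_e;T),\,0\}.
\]
This is the conclusion of \eqref{eq:host}. The rest of the proof is unchanged, and the host now contributes $h$ rather than $u$ to $b(W)$.
\end{proof}

\section{The array code construction}\label{sec:con}

We begin with an explicit code for one host rack and then treat arbitrary profiles. In both constructions the symbols of a node are indexed by vectors $x=(x_1,\dots,x_{\bar n})$ with one digit per rack, as in \cite{yebarg,chenbarg,wangchen}. We call these vectors positions, and write $x(e,i)$ for the position obtained from $x$ by setting digit $e$ to $i$.

\subsection{Repairing failed nodes in a single rack}

Let $\eta<h\le u$ and $\bar k<\bar d<\bar n$, so that $s=\bar d-\bar k$. Like the codes in \cite{chenbarg,wangchen}, our code adds triangular terms to Reed--Solomon parity checks. Here these terms also link different layers of a rack, so that $h$ layers share the $\eta$ additional parities.

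Put $M=sh+\eta$ and $X=\{0,\dots,M-1\}^{\bar n}$. Partition $\{h,\dots,M-1\}$ into sets $D_0,\dots,D_{h-1}$ with $|D_z|=s$ for $z<\eta$ and $|D_z|=s-1$ otherwise. Let $D_z=\emptyset$ for $z\ge h$.

Let $|F|>n$ and $u\mid(|F|-1)$. Choose $\zeta\in F$ of order $u$, and nonzero $\xi_1,\dots,\xi_{\bar n}$ with distinct $u$th powers. For $h\le i<M$ choose nonzero $\mu_i\notin\{\xi_1^u,\dots,\xi_{\bar n}^u\}$, distinct within each $D_z$. This is possible because $n\ge2\bar n>\bar n+s$.

\begin{construction}\label{con:explicit}
Node $g$ of rack $e$ stores symbols $c_{e,g}(x)$, $x\in X$, so that $l=M^{\bar n}$. For $0\le z<u$ put $y_{e,z}(x)=\sum_{g=0}^{u-1}(\xi_e\zeta^g)^zc_{e,g}(x)$. The code is defined by the equations
\begin{equation}\label{eq:explicit}
\sum_{e=1}^{\bar n}\xi_e^{uw}\,y_{e,z}(x)+\sum_{e:\,x_e<h}\ \sum_{i\in D_z}\mu_i^w\,y_{e,x_e}(x(e,i))=0
\end{equation}
for all $x\in X$, $0\le z<u$ and $w\ge0$ with $uw+z<r$.
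\end{construction}

\begin{theorem}\label{thm:explicit}
Construction~\ref{con:explicit} gives an $(n,k,l)$ MDS array code. Any $h$ nodes of a rack can be repaired from any $\bar d$ helper racks with
\[
\beta=\frac{\bar dh^2l}{sh+\eta},\qquad \alpha=\frac{\bar duhl}{sh+\eta}.
\]
No scheme of bandwidth at most $\beta$ for an $(n,k,l)$ MDS code has smaller access.
\end{theorem}

\begin{proof}
Call a digit small if it is less than $h$, and order the positions by their number of small digits.

\emph{1) The bandwidth and access properties.}
Let $e_0$ be the host, and let $X_0$ be the set of positions whose digit $e_0$ is small. Each helper $e$ sends $y_{e,z}(x)$ for all $z<h$ and $x\in X_0$. Since $|X_0|=hl/M$, the bandwidth and the access are as stated. They give equality in the second bound of \eqref{eq:cut}, which proves the last claim.

We go through $X_0$ in the above order. At each position $x$ we determine $y_{e,z}(x)$ for all $z<h$ and all $\bar n-\bar d$ racks $e$ that are not helpers. Fix $z<h$ and consider \eqref{eq:explicit}. The terms of the helpers have been downloaded. The terms of the idle racks in the second sum refer to earlier positions of $X_0$ and to layers below $h$, so they are known too. The remaining unknowns are the $\bar n-\bar d$ values $y_{e,z}(x)$ and the values $y_{e_0,x_{e_0}}(x(e_0,i))$ with $i\in D_z$. Their number is $\bar r$ if $z<\eta$ and $\bar r-1$ otherwise, which is the number of available values of $w$. Their coefficients form a Vandermonde matrix with distinct points, so all of them are determined.

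At the end we know $y_{e_0,z}(x)$ for all $z<h$ and all $x\in X$. Indeed, if $x_{e_0}\ge h$, this value was found at the position $x(e_0,z)$. After the local nodes are subtracted, a Vandermonde system of order $h$ gives the failed symbols at $x$.

\emph{2) The MDS property.}
The first sum in \eqref{eq:explicit} equals $\sum_{e,g}(\xi_e\zeta^g)^{uw+z}c_{e,g}(x)$, and the second involves only earlier positions. The $rl$ columns that belong to any $r$ nodes therefore form a block triangular matrix. Its diagonal blocks are Vandermonde matrices of order $r$ with distinct points, so it is invertible.
\end{proof}

\subsection{The general construction}\label{sec:general}

Let $\bar r\ge2$, and let $\psi$ be a profile whose graph has rational vertices. We use a generalized concatenated code \cite{bz} with one outer code for each linear piece of $\psi$. For $1\le j\le\nu$ put
\[
g_j=a_j-a_{j-1},\qquad r_j=(\bar r-1)g_j+\psi(a_j)-\psi(a_{j-1}),
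\]
so that $\sum_jg_j=u$ and $\sum_jr_j=r$. For a given task put
\[
d_j=\chi(a_j)-\chi(a_{j-1}),\qquad p_j=\frac{d_j}{\rho_jg_j}.
\]
Then
\begin{equation}\label{eq:counts}
r_j=(\bar n-N)g_j+\rho_jg_j,\qquad \sum_jd_j=h,\qquad \sum_jp_jg_j=B_\psi(\bh).
\end{equation}
The next lemma divides the failures of each host among the outer codes.

\begin{lemma}\label{le:alloc}
We have $0\le p_j\le1$ for all $j$. Moreover, there are numbers $0\le w_{ij}\le g_j$ with $\sum_jw_{ij}=h_i$ and $\sum_iw_{ij}=d_j$.
\end{lemma}

\begin{proof}
Wherever $\phi(a)<\rho(a)$, concavity gives $\phi'(a)\le\phi(a)/a<s+1$. Since $\phi'$ takes integer values, $\phi'(a)\le s\le\rho'(a)$ there. Thus $0\le\chi'\le\rho'$ at all but finitely many points, which proves the first claim.

For the second, consider a network with arcs of capacity $h_i$ from a source to $i$, of capacity $g_j$ from $i$ to $j$, and of capacity $d_j$ from $j$ to a sink. Given a cut, let $J$ be the set of indices $j$ on the side of the sink, and put $g=\sum_{j\in J}g_j$. The capacity of the cut is at least $\sum_{j\notin J}d_j+\phi(g)$. Since $\chi'$ is nonincreasing, $\sum_{j\in J}d_j\le\chi(g)\le\phi(g)$. Every cut thus has capacity at least $h$, and a maximum flow gives the numbers $w_{ij}$.
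\end{proof}

Choose a positive integer $L$ such that all $g_jL$ and $r_jL$ are integers. Choose a positive integer $M$ such that $p_jM$ is an integer for every $j$ and every task. Both can be chosen to depend only on $\psi,u,v$ and $\bar r$. Put $X=\mathbb Z_M^{\bar n}$.

\begin{construction}\label{con:general}
Each node stores $L$ symbols at each position $x\in X$, so that $l=LM^{\bar n}$. Let $\bar c_e(x)\in F^{uL}$ be the content of rack $e$ at $x$, and put $y_{e,j}(x)=G_{e,j,x}\,\bar c_e(x)$, where $G_{e,j,x}$ is a $g_jL\times uL$ matrix. The code is defined by the equations
\begin{equation}\label{eq:general}
\sum_{e=1}^{\bar n}\ \sum_{i\in\mathbb Z_M}P_{e,j,x,i}\ y_{e,j}(x(e,i))=0,\qquad 1\le j\le\nu,\quad x\in X,
\end{equation}
where $P_{e,j,x,i}$ is an $r_jL\times g_jL$ matrix.
\end{construction}

\begin{theorem}\label{thm:general}
If $|F|>(2n)^r$, the matrices in Construction~\ref{con:general} can be chosen so that the code is an $(n,k,l)$ MDS array code with the following property. For every task, with any $N\ge\bar k+2$ and any pattern $\bh$, there is a linear repair scheme in which each helper sends $B_\psi(\bh)\,l$ symbols and reads $l\max_jp_j$ symbols on each of its nodes.
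\end{theorem}

\begin{proof}
Regard all entries of all the matrices as distinct indeterminates.

\emph{1) The repair scheme.}
Fix a task with hosts $e_1,\dots,e_m$, and define
\[
X_j=\big\{x\in X:\ x_{e_1}+\dots+x_{e_m}\bmod M\in\{0,\dots,p_jM-1\}\big\}.
\]
Each helper $e$ sends $y_{e,j}(x)$ for all $j$ and all $x\in X_j$. The sets $X_j$ are nested and have densities $p_j$. By \eqref{eq:counts}, the download and the access are as stated.

The decoder uses the blocks $(j,x)$ of \eqref{eq:general} with $x\in X_j$. Changing the digit of a rack that is not a host preserves $X_j$, so all terms of the helpers are known. As unknowns we take the $hl$ failed symbols and the coordinates of $y_{e,j}(x)$ for idle $e$ and $x\in X_j$. By \eqref{eq:counts}, their number is
\[
\Big(h+(\bar n-N)\sum_jp_jg_j\Big)l=\sum_jp_jr_j\,l ,
\]
which equals the number of equations used.

\emph{2) The determinant of this system is a nonzero polynomial.}
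Form a directed graph whose vertices are the unknowns, the coordinates of the vectors $y_{e_i,j}(x)$ of the hosts, and the equations used. Join each failed symbol of host $e_i$ at position $x$ to every coordinate of $y_{e_i,j}(x)$, for all $j$. Join each coordinate of a vector $y$ in the graph to the equations in which it occurs. Every arc corresponds to its own indeterminate.

We send one unit of flow from every unknown. A failed symbol of host $e_i$ at $x$ sends the amount $w_{ij}/h_i$ to $y_{e_i,j}(x)$, divided equally among its coordinates. This vector receives $w_{ij}L$ in total, so each coordinate carries $w_{ij}/g_j\le1$. If $p_j=0$, the amount is zero. Otherwise, exactly $p_jM$ of the $M$ positions that agree with $x$ outside digit $e_i$ lie in $X_j$. We divide the flow equally among the equations of the blocks $(j,x')$ at these positions. Finally, each coordinate of $y_{e,j}(x)$ for an idle rack $e$ divides its unit equally among the equations of the block $(j,x)$.

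Each block $(j,x)$ with $x\in X_j$ then receives
\[
\sum_i\frac{w_{ij}L}{p_j}+(\bar n-N)g_jL=r_jL ,
\]
that is, one unit per equation. By the integrality of network flows with unit vertex capacities, there are vertex-disjoint paths that join the unknowns bijectively to the equations. Set the indeterminates on these paths to $1$ and all others to $0$. The matrix of the system becomes a permutation matrix.

\emph{3) The choice of the entries and the MDS property.}
An entry of a matrix $P$ occurs in at most one row of the system, and an entry of a matrix $G$ in at most one column. The determinant therefore has degree at most one in each indeterminate. A task is specified by its failed nodes and its idle racks, and these number at most $r$ in total. Hence there are at most $(2n)^r$ tasks. The product of all the determinants has degree less than $|F|$ in each indeterminate, so it is nonzero at some point over $F$. Fix such a point.

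The tasks include those with $N=\bar n$ and any set of $r$ failed nodes, even if no helper remains. Their systems consist of all $rl$ equations \eqref{eq:general}. Thus the parity-check columns of any $r$ nodes form an invertible matrix, and the code is MDS.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:bound}. For the upper bound, note that the graph of a profile lies in the triangle with corners $(0,0)$, $(\eta,\eta)$ and $(u,\eta)$. Moving its inner vertices to nearby rational points of this triangle gives another profile, and \eqref{eq:B} depends continuously on the vertices. Rational profiles therefore approach $B(\omega)$. Apply Theorem~\ref{thm:general} over a large extension of $F$, and regard each symbol as a vector over $F$. The bandwidth is $\bar dB_\psi(\bh)\le NB_\psi(\bh)$ node sizes.
\end{proof}

These codes are close to optimal at every rate, provided that $m\le\bar k$ and $N$ is large compared with $u$. Let $\beta_0=\inf_\psi\E[\bar dB_\psi(\bh)]$ be the value they approach. We have $m\le h$ and $h/(s+1)\le B_\psi(\bh)\le h/s$. Theorem~\ref{thm:bound} and the first bound in \eqref{eq:cut} therefore give
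\[
\frac{\beta^*(N,\omega)}{\beta_0}\ge\max\Big\{1-\frac{u(s+1)}N,\ 1-\frac1{s+1}\Big\}\ge1-\sqrt{u/N}.
\]

\section{The construction attaining the constant term}\label{sec:second}

For one host rack and $h>\eta$, Theorem~\ref{thm:explicit} misses the lower bound for linear repair by a constant multiple of $l$. We now show that the lower bound has the correct constant.

\begin{theorem}\label{thm:second}
Fix $u,v,\bar r$ and $h$ with $\eta<h\le u$. Let $\bar k<\bar d<\bar n$ and $s=\bar d-\bar k$. As $\bar n\to\infty$, the infimum over MDS codes of the bandwidth of linear repair of $h$ nodes in one rack, divided by $l$, equals
\begin{equation}\label{eq:second}
\frac{(\bar d+1)h^2}{sh+\eta}-h+O(1/\bar n).
\end{equation}
Nonlinear repair can lower this value by at most $u-h+O(1/\bar n)$.
\end{theorem}

We index symbols by subsets of the racks, as in layered codes \cite{layered}, and couple subsets of different sizes, in the spirit of cascade codes \cite{cascade}. The number of symbols assigned to a subset comes from the following lemma, which is proved in Appendix~\ref{app:weights}.

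\begin{lemma}\label{le:weights}
Fix an integer $s\ge1$ and a rational number $\kappa$ with $s-1<\kappa<s$. For all large $\bar n$ there are positive rationals $\gamma_{-1},\gamma_0,\dots,\gamma_{\bar n}$ such that $(s-1)\gamma_j\le\gamma_{j-1}\le s\gamma_j$ for $0\le j\le\bar n$, and
\[
\sum_{j=0}^{\bar n}\binom{\bar n}j\gamma_j=1,\qquad
\sum_{j=0}^{\bar n}\binom{\bar n}j\gamma_{j-1}=\kappa,\qquad
\sum_{j=0}^{\bar n}j\binom{\bar n}j\gamma_j=\frac{\bar n-\kappa}{1+\kappa}+O(1/\bar n).
\]
\end{lemma}

Apply the lemma with $\kappa=s-1+\eta/h$, and choose $l$ so that all the numbers $l_j=hl\gamma_j$ are integers.

\begin{construction}\label{con:second}
Let $G_e$ be a $ul\times ul$ matrix, and write $G_e\bar c_e=(y_e,z_e)$ with $y_e\in F^{hl}$ and $z_e\in F^{(u-h)l}$. Split $y_e$ into vectors $y_{e,A}\in F^{l_{|A|}}$, one for each $A\subseteq\{1,\dots,\bar n\}$. The code is defined by
\begin{align}
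\sum_eP_{A,e}\,y_{e,A}+\sum_{e\in A}P'_{A,e}\,y_{e,A\setminus\{e\}}&=0\qquad\text{for all }A,\label{eq:A}\\
\sum_eP_e\,z_e&=0.\label{eq:z}
\end{align}
The matrices in \eqref{eq:A} have $(\bar n-\bar d)l_{|A|}+l_{|A|-1}$ rows, and those in \eqref{eq:z} have $(\bar r-1)(u-h)l$ rows.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The lower bounds follow from Theorem~\ref{thm:bound} and \eqref{eq:single}. For the upper bound we may again work over a large extension field. Since $\bar n-\bar d+s=\bar r$, the number of equations in Construction~\ref{con:second} is
\[
(\bar n-\bar d+\kappa)hl+(\bar r-1)(u-h)l=rl .
\]
Let $H_e$ be the $rl\times ul$ matrix of coefficients of $(y_e,z_e)$.

\emph{1) The bandwidth property.}
Let $e_0$ be the host. Each helper $e$ sends $y_{e,A}$ for all $A\ni e_0$. Consider the equations \eqref{eq:A} with $A\ni e_0$. On racks other than $e_0$, they involve only subsets that contain $e_0$. Their unknowns are thus $y_{e_0}$ and the vectors $y_{e,A}$ with $e$ idle and $A\ni e_0$.

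Assign to each $A\ni e_0$ the unknown $y_{e_0,A\setminus\{e_0\}}$ and the unknowns $y_{e,A}$ of the $\bar n-\bar d$ racks that are not helpers. This partitions the unknowns, and each $A$ receives as many symbols as it has equations. Let the coefficients of these unknowns in the equations of $A$ form an identity matrix, and set all other coefficients to zero. The system is then nonsingular. Hence its determinant is a nonzero polynomial in the entries of the matrices $P$ and $P'$.

Once $y_{e_0}$ is known, the local nodes determine the failed ones, provided that the corresponding minor of $G_{e_0}$ of order $hl$ is nonzero. By symmetry and Lemma~\ref{le:weights}, the bandwidth is
\[
\frac{\bar d}{\bar n}\sum_jj\binom{\bar n}jl_j=hl\Big(\frac{\bar d-\kappa}{1+\kappa}+O(1/\bar n)\Big),
\]
where we used $\bar d/\bar n=1-O(1/\bar n)$. Since $1+\kappa=(sh+\eta)/h$, this is $l$ times \eqref{eq:second}.

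\emph{2) The MDS property.}
The number of equations for $A$ lies between $(\bar r-1)l_{|A|}$ and $\bar rl_{|A|}$. Set all $P'_{A,e}$ to zero and take the other matrices generic. The system then splits into independent blocks. In each block, the columns of any $\bar r-1$ racks are independent, and those of any $\bar r$ racks have full row rank. Each such rank condition is the nonvanishing of a minor. Over a large field we can therefore choose the matrices $P$ and $P'$ so that all repair systems are nonsingular and
\begin{equation}\label{eq:rank}
\operatorname{rank}\,[H_e:e\in J]=\min\{|J|u,\,r\}\,l\qquad\text{for every set $J$ of racks.}
\end{equation}

Consider $r$ nodes, of which $h_e$ lie in rack $e$. By Rado's theorem \cite{rado}, one can select $h_el$ columns from each $H_e$, all linearly independent, if and only if $\operatorname{rank}\,[H_e:e\in J]\ge\sum_{e\in J}h_el$ for all $J$. This holds by \eqref{eq:rank}. The parity-check columns of the $r$ nodes are thus independent for suitable permutation matrices $G_e$, and their determinant is a nonzero polynomial in the entries of the $G_e$. Over a large field, all these determinants and the minors required in part 1) can be made nonzero at once. The resulting code is MDS.
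\end{proof}

\section{Concluding remarks}\label{sec:end}

We have found the leading term of the optimal repair bandwidth for every failure pattern in the rack model, and the constant term for linear repair of one rack. Our bounds do not give the exact optimum at each finite length. The constant term remains open for several host racks, and for nonlinear repair of one rack when $\eta<h<u$.

The codes of Sections~\ref{sec:general} and~\ref{sec:second} are not explicit, and it would be useful to realize them over fields of linear size. We have also not determined the least access compatible with optimal bandwidth for general patterns, or the least node size needed to approach a given profile.

\appendices
\section{Proof of Proposition~\ref{prop:cut}}\label{app:cut}

Since $m\le\bar k$, there are at least $s+1$ helpers. Choose a set $\mathcal S$ of $s$ helpers, a further helper $e$, and a set $\mathcal U$ of $\eta$ nodes of rack $e$. Exactly $k$ nodes of the participating racks lie outside $\mathcal S$ and $\mathcal U$, and they include the failed nodes. Condition on the $k-h$ of them that have not failed. The failed nodes are still uniform on $F^{hl}$. They are now determined by the messages from $\mathcal S$ together with the message of $e$. They are also determined by the messages from $\mathcal S$ together with the symbols read on $\mathcal U$. Each of these two collections therefore contains at least $hl$ symbols. Averaging over $\mathcal S$, $e$ and $\mathcal U$ gives \eqref{eq:cut}.\qed

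\section{Proof of Lemma~\ref{le:weights}}\label{app:weights}

Put $\theta=1/(1+\kappa)\in(0,1)$, and fix a rational $\kappa_0$ with $s-1<\kappa_0<\kappa$. Let $C$ be an integer constant to be chosen later, and let $j_0=\lfloor\theta\bar n\rfloor\pm C$. Define a sequence by
\[
\gamma_{j-1}=\kappa_0\gamma_j\quad(j\le j_0),\qquad \gamma_{j-1}=s\gamma_j\quad(j>j_0),\qquad \sum_{j=0}^{\bar n}\binom{\bar n}j\gamma_j=1 .
\]
Let $J$ take the value $j$ with probability $\binom{\bar n}j\gamma_j$, and put $\mu=\E J$. The ratio of the probabilities of $j$ and $j-1$ is $\frac{\bar n-j+1}{j}\cdot\frac{\gamma_j}{\gamma_{j-1}}$. It is at least $\kappa/\kappa_0-o(1)$ for $j\le j_0$, and at most $\kappa/s+o(1)$ for $j>j_0$. Hence there is $\delta<1$, independent of $C$, such that $\Pr(J=j)\le\delta^{|j-j_0|}$ for all large $\bar n$. In particular, $|\mu-j_0|\le C_0$ for a constant $C_0$ independent of $C$.

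Let $R=\sum_j\binom{\bar n}j\gamma_{j-1}$. Since $\binom{\bar n}{j+1}=\binom{\bar n}j\frac{\bar n-j}{j+1}$, we have $1+R=\gamma_{-1}+\E\frac{\bar n+1}{J+1}$. We use the identity
\[
\frac1{J+1}=\frac1{\mu+1}-\frac{J-\mu}{(\mu+1)^2}+\frac{(J-\mu)^2}{(\mu+1)^2(J+1)} .
\]
The tails of $J$ around $\theta\bar n$ are exponential. Thus $\E[(J-\mu)^2/(J+1)]=O(1/\bar n)$, and $\gamma_{-1}\le s\Pr(J=0)$ is exponentially small. It follows that
\begin{equation}\label{eq:R}
1+R=\frac{\bar n+1}{\mu+1}+O(\bar n^{-2}).
\end{equation}

Choose $C\ge C_0+3$. Then $\mu+1-\theta(\bar n+1)$ is at least $2$ for one choice of $j_0$ and at most $-2$ for the other. By \eqref{eq:R}, the two values of $R$ lie on opposite sides of $\kappa$ when $\bar n$ is large. A rational convex combination of the two sequences therefore has $R=\kappa$. This combination satisfies the required inequalities and the normalization, since they are linear. It also has exponential tails around $\theta\bar n$, so \eqref{eq:R} holds for it. Solving \eqref{eq:R} for $\mu$ gives $\mu=\frac{\bar n+1}{1+\kappa}-1+O(1/\bar n)$, as required.\qed

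\end{document}
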